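\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pic}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathtt i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Turing instability in two interacting Ising lines:\\ the critical time and the fate of the pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Capanna and Soprano-Loto introduced a system of two interacting Ising lines with a Turing instability, and proved that its fluctuations are Gaussian before the critical time at which they reach order one. We find the limit law at the critical time, for every Turing instability, and then study later times. On an open set of temperatures, every unimodular Turing instability produces a stationary pattern, unique up to translations, which is seen at all later times and under the invariant measure. Its phase is uniform and diffuses. This conclusion is false in general: on another open set of parameters, the pattern forms and then gives way to a homogeneous state within a logarithmic time.
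\end{abstract}

\section{Introduction}

We study the particle system of Capanna and Soprano-Loto \cite{CSL17a,CSL17b}. Two rings of $\gamma^{-1}$ Ising spins follow Glauber dynamics with Gaussian Kac potentials $\phi_1,\phi_2$ of variances $\tau_1,\tau_2$, at inverse temperatures $\beta_1,\beta_2$. A coupling of strength $\lambda$ makes each spin of the first line tend to agree with its partner in the second line, while the partner tends to disagree. The hydrodynamic equations, derived in \cite{CSL17a}, are
\begin{align}\label{hydro}
\begin{aligned}
\partial_tu_1&=-u_1+a_1(\phi_1*u_1)+u_2\,b_1(\phi_1*u_1),\\
\partial_tu_2&=-u_2+a_2(\phi_2*u_2)-u_1\,b_2(\phi_2*u_2),
\end{aligned}
\end{align}
where $a_i$ and $b_i$ are defined by $a_i(h)\pm b_i(h)=\tanh(\beta_ih\pm\beta_i\lambda)$.

It is shown in \cite{CSL17b} that the zero solution can be unstable in the sense of Turing \cite{Tur52}, and that the instability can be unimodular, that is, confined to the Fourier modes $\pm1$. In that case, for independent centered initial spins, there is a critical time $t_c$ of order $\log\gamma^{-1}$. The fluctuations are Gaussian at times $\theta t_c$ with $\theta<1$, and the unstable modes are bounded away from zero shortly before $t_c$ \cite[Theorems 2.5 and 2.7]{CSL17b}. The law at $t_c$ is left open there.

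This article has two aims:
\begin{enumerate}
\item to identify the limit of the magnetization at the critical time;
\item to decide whether the instability creates a lasting pattern.
\end{enumerate}

For the first aim, we prove that the process seen from $t_c$ converges to the solution of \eqref{hydro} that leaves zero in a Gaussian direction. Unimodularity is not needed (Theorem \ref{critical}).

The main results concern the second aim. The natural guess is that a unimodular instability always leads to a stationary pattern with uniform phase. We prove that
\begin{enumerate}
\item the guess is right, with no upper bound on time and for all $\lambda,\tau_1,\tau_2$ in the unimodular region, when $\beta_2<1<\beta_1<3/2$ and $\beta_2(\beta_1-1)$ is small (Theorem \ref{persist});
\item it is wrong for an open set of parameters whose inverse temperatures accumulate at $(\beta_1,\beta_2)=(3/2,0)$ (Theorem \ref{transient}).
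\end{enumerate}
Both statements come from a classification of all bounded solutions of \eqref{hydro} defined for $t\in\R$. We eliminate the second line, bound the amplitude of all such solutions, and pass to a limit equation. In the first case this equation is a gradient flow, possibly of infinite dimension. In the second it reduces to a planar system.

Several ingredients have precedents. Escape from an unstable point under small noise, and the resulting random initial condition, are studied in \cite{Kif81,Tur07,Bak08,BCK16}, and for one Kac--Ising field in \cite{DOPT96}. For the deterministic growth of Turing modes see \cite{GH}. The derivation of phase diffusion follows the method of \cite{Kat91}; see \cite{BGP14,AN23} for other particle systems. Lemma \ref{order} is a version of the stability of gradient-like systems under perturbation \cite{CL09}. Transient Turing patterns have been observed numerically in deterministic models \cite{Kra23}.

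\section{Definition and statement of the results}

Let $\T=\R/\Z$, $\gamma^{-1}\in\mathbb N$ and $\Lambda_\gamma=\Z/\gamma^{-1}\Z$. The parameters $\beta_i,\tau_i,\lambda$ are positive. The kernel $\phi_i$ is the periodized centered Gaussian density of variance $\tau_i$, so that $\hat\phi_i(k)=e^{-\tilde\tau_ik^2}$ with $\tilde\tau_i=2\pi^2\tau_i$. For $\sigma_1,\sigma_2\in\{-1,1\}^{\Lambda_\gamma}$, put
\[
\pi_{\gamma,i}=\gamma\sum_{x\in\Lambda_\gamma}\sigma_i(x)\delta_{\gamma x},\qquad h_i=\phi_i*\pi_{\gamma,i}.
\]
The spins $\sigma_1(x)$ and $\sigma_2(x)$ flip at rates
\begin{align*}
R_1(x)&=\tfrac12\big[1-\sigma_1(x)\tanh\big(\beta_1h_1(\gamma x)+\beta_1\lambda\sigma_2(x)\big)\big],\\
R_2(x)&=\tfrac12\big[1-\sigma_2(x)\tanh\big(\beta_2h_2(\gamma x)-\beta_2\lambda\sigma_1(x)\big)\big].
\end{align*}
Unless we say otherwise, the initial spins are independent and centered. The chain is finite and irreducible, so it has a unique invariant measure. We regard $\pi_\gamma(t)=(\pi_{\gamma,1}(t),\pi_{\gamma,2}(t))$ as an element of the Sobolev space $H=H^{-2}(\T,\R^2)$, with norm $\norm\cdot$. For measures of uniformly bounded variation, convergence in $H$ is weak convergence. The symbol $\Rightarrow$ denotes convergence in distribution as $\gamma\to0$.

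\subsection{Linear stability and Turing instability}

Set $\ell_i=\tanh(\beta_i\lambda)$, $\alpha_i=\beta_i(1-\ell_i^2)$ and $\kappa=\ell_1\ell_2$. The linearization $A$ of \eqref{hydro} at zero acts on the $k$-th Fourier mode through
\[
A^{(k)}=\begin{pmatrix}-1+\alpha_1\hat\phi_1(k)&\ell_1\\-\ell_2&-1+\alpha_2\hat\phi_2(k)\end{pmatrix}.
\]

\begin{definition}
The mode $k$ is stable if both eigenvalues of $A^{(k)}$ have negative real part, and unstable if one has positive real part. There is a Turing instability if the mode $0$ is stable and some mode is unstable. It is unimodular if all modes other than $\pm1$ are stable.
\end{definition}

The eigenvalues do not change when the indices $1$ and $2$ are exchanged, so the assumption $\alpha_1\ge\alpha_2$ below is no restriction.

\begin{theorem}\label{linear}
Fix $\beta_1,\beta_2,\lambda$ with $\alpha_1\ge\alpha_2$. The following are equivalent:
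\begin{enumerate}
\item[(i)] there is a Turing instability for some $\tau_1,\tau_2$;
\item[(ii)] there is a unimodular Turing instability for some $\tau_1,\tau_2$;
\item[(iii)] $\alpha_1+\alpha_2<2$ and $(\alpha_1-1)(1-\alpha_2)<\kappa<\alpha_1-1$.
\end{enumerate}
Whenever $\beta_2<1<\beta_1$ and $\beta_1+\beta_2<2$, these conditions hold for an interval of values of $\lambda$.
\end{theorem}

This removes the hypothesis that $\beta_2$ be close to $1$ from \cite[Theorem 2.4(iii)]{CSL17b}.

\subsection{The microscopic system at the critical time}

Assume that there is a Turing instability. All the $A^{(k)}$ have negative trace, so their unstable eigenvalues are real and simple. Let $\mu>0$ be the largest one, and put
\[
t_c=\frac1{2\mu}\log\gamma^{-1}.
\]
Let $\mathcal I$ be the finite set of $k\ge1$ for which $\mu$ is an eigenvalue of $A^{(k)}$. Write $P^{(k)}$ and $\Pi$ for the spectral projections of $A^{(k)}$ and $A$ at $\mu$. We will see that, for each $z\in\Pi H$, there is a unique solution $(u^z(t))_{t\in\R}$ of \eqref{hydro} with $e^{-\mu t}u^z(t)\to z$ as $t\to-\infty$. Define
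\[
Z(r)=\sum_{k\in\mathcal I}2\re\big(P^{(k)}\zeta^{(k)}e^{2\pi\ii kr}\big).
\]
Here the coordinates $\zeta_i^{(k)}$ are independent rotation invariant complex Gaussian variables with $\mathbb E|\zeta_i^{(k)}|^2=\varsigma_i$, where
\[
\varsigma_1=1+\frac1\mu-\frac{\ell_1(\ell_1-\ell_2)}{2\mu(\mu+1)},\qquad
\varsigma_2=1+\frac1\mu+\frac{\ell_2(\ell_1-\ell_2)}{2\mu(\mu+1)}.
\]

\begin{theorem}\label{critical}
Under any Turing instability, there are $\theta_1>1$ and random elements $Z_\gamma\Rightarrow Z$ of $\Pi H$ such that
\begin{align}\label{follow}
\sup_{0\le t\le\theta_1t_c}\norm{\pi_\gamma(t)-u^{Z_\gamma}(t-t_c)}\to0\quad\text{in probability}.
\end{align}
In particular, $\pi_\gamma(t_c+\cdot)\Rightarrow u^Z$ locally uniformly on $\R$. Moreover, $\gamma^{(\theta-1)/2}\pi_\gamma(\theta t_c)\Rightarrow Z$ for $\theta\in(0,1)$.
\end{theorem}

The last assertion extends \cite[Theorem 2.5]{CSL17b}. The factor $\pi$ in the variances of the arXiv version of that theorem should read $\int_0^1\cos^2(2\pi r)\,dr=1/2$.

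In the unimodular case, let $u^*=u^z$ for the $z\in\Pi H$ whose first component is $\cos2\pi r$.

\begin{corollary}\label{gumbel}
In the unimodular case, put $\varsigma=4\sum_j(P^{(1)}_{1j})^2\varsigma_j$. Then
\[
u^Z(t,r)=u^*\Big(t-\frac{\mathcal G-\log\varsigma}{2\mu},\,r-\vartheta\Big),
\]
with $\mathcal G$ standard Gumbel and $\vartheta$ uniform on $\T$, independent of each other. For each $t$, the modes $\pm1$ of $u^Z(t)$ are almost surely nonzero.
\end{corollary}

\subsection{The microscopic system after the critical time}

We write $\Phi_\vartheta=\Phi(\cdot-\vartheta)$. In the next two statements $\vartheta$ is uniform on $\T$, and stationary solutions take values in $[-1,1]^2$.

\begin{theorem}\label{persist}
For every $\bar\beta_1<3/2$ and $\bar\beta_2<1$ there is $\delta>0$ with the following property. Suppose that
\[
1<\beta_1\le\bar\beta_1,\qquad\beta_2\le\bar\beta_2,\qquad\beta_2(\beta_1-1)\le\delta,
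\]
and let $\lambda,\tau_1,\tau_2$ be any parameters giving a unimodular Turing instability. Then $u^*(t)$ converges, as $t\to\infty$, to a non-constant stationary solution $\Phi$. Every nonzero stationary solution is a translate of $\Phi$, and the following hold.
\begin{enumerate}
\item[(i)] $\pi_\gamma(t_\gamma)\Rightarrow\Phi_\vartheta$ for all deterministic times with $t_\gamma-t_c\to\infty$. The same limit holds under the invariant measure.
\item[(ii)] In \eqref{follow}, $\theta_1t_c$ can be replaced by any $t_\gamma=o(\gamma^{-1})$.
\item[(iii)] $(\pi_\gamma(\gamma^{-1}t))_{t>0}\Rightarrow(\Phi_{\vartheta+\sqrt{\mathsf D}B(t)})_{t>0}$ locally uniformly. Here $B$ is a standard Brownian motion independent of $\vartheta$, and $\mathsf D>0$ is given by \eqref{diffusion}.
\end{enumerate}
\end{theorem}

For small $\delta$ we have $\beta_1+\beta_2<2$, so Theorem \ref{linear} provides unimodular parameters at all these temperatures. By (iii), the range of times in (ii) is optimal.

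\begin{theorem}\label{transient}
There is an open set of parameters $(\beta_1,\beta_2,\lambda,\tau_1,\tau_2)$, with $(\beta_1,\beta_2)$ accumulating at $(3/2,0)$, on which there is a unimodular Turing instability and the following holds. There are a non-constant stationary solution $\Phi$, a nonzero constant stationary solution $\Phi^{\rm h}$, and numbers $1<\theta_1<\theta_2$ such that:
\begin{enumerate}
\item[(i)] if $t_\gamma-t_c\to\infty$ and $t_\gamma\le\theta_1t_c$, then $\pi_\gamma(t_\gamma)\Rightarrow\Phi_\vartheta$;
\item[(ii)] if $t_\gamma\ge\theta_2t_c$, the law of $\pi_\gamma(t_\gamma)$ converges to $\frac12(\delta_{\Phi^{\rm h}}+\delta_{-\Phi^{\rm h}})$. The same limit holds under the invariant measure.
\end{enumerate}
In particular, Theorem \ref{persist} is false for every $\bar\beta_1>3/2$.
\end{theorem}

The constant $\delta$ comes from a compactness argument and is not explicit. For parameters outside these two theorems we do not determine the behaviour after $\theta_1t_c$.

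\section{Proofs}

Positive constants $c,C$ may change from line to line and never depend on $\gamma$. Except in Section \ref{secclass}, the macroscopic parameters are fixed.

\subsection{Preliminaries}

Write \eqref{hydro} as $\partial_tu=F(u)$. Convolution with $\phi_i$ is smoothing, and $H^2$ acts on $H^{-2}$ by multiplication. Hence $F:H\to H$ is real analytic, with each derivative bounded on bounded sets. It commutes with translations, with $r\mapsto-r$, and with $u\mapsto-u$. We have
\begin{align}\label{ab}
a_i(h)=\frac{(1-\ell_i^2)\tanh\beta_ih}{1-\ell_i^2\tanh^2\beta_ih},\qquad
b_i(h)=\frac{\ell_i(1-\tanh^2\beta_ih)}{1-\ell_i^2\tanh^2\beta_ih}\in(0,\ell_i].
\end{align}
Let $\mathcal K$ be the set of pairs of signed measures, each of total variation at most $(1-\max_i\ell_i)^{-1}$. It is compact in $H$ and forward invariant under the flow $S_t$ of $F$.

An \emph{entire solution} is a solution $u:\R\to\mathcal K$. Given $\phi_i*u_i$, \eqref{hydro} is at each $r$ a linear system with smooth coefficients, whose propagator decays at rate at least $1-\max_i\ell_i$. So entire solutions are smooth, with uniform bounds on each derivative. They satisfy $|u_i|\le1$ because $|a_i|+b_i<1$.

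Let $\eta_\gamma=\gamma\sum_x\sigma_1(x)\sigma_2(x)\delta_{\gamma x}$. Omitting the arguments $h_i$ of $a_i$ and $b_i$, we have
\begin{align}\label{rates}
2R_1=1-\sigma_1a_1-\sigma_1\sigma_2b_1,\qquad2R_2=1-\sigma_2a_2+\sigma_1\sigma_2b_2 .
\end{align}
The rates lie in $[c,1]$. Apply the generator $L_\gamma$ to $\sigma_i(x)$ and $\sigma_1(x)\sigma_2(x)$, and use $\norm{\gamma\sum_x\delta_{\gamma x}-1}_{H^{-2}}\le C\gamma^2$. This gives
\begin{align}
d\pi_\gamma&=\big(F(\pi_\gamma)+O(\gamma^2)\big)dt+dM,\label{sde}\\
d\eta_\gamma&=\big(-2\eta_\gamma+a_1\pi_{\gamma,2}+a_2\pi_{\gamma,1}+b_1-b_2+O(\gamma^2)\big)dt+d\tilde M.\label{eta}
\end{align}
The martingales $M,\tilde M$ have jumps of norm $O(\gamma)$, at total rate at most $2\gamma^{-1}$.

\begin{lemma}\label{track}
Fix $T,\varepsilon>0$. With probability tending to one, uniformly in the initial configuration,
\[
\norm{\pi_\gamma(t+s)-S_s\pi_\gamma(t)}+\norm{\tilde M(t+s)-\tilde M(t)}_{H^{-2}}\le\varepsilon\qquad\text{for all }t\le\gamma^{-2},\ s\le T.
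\]
\end{lemma}

\begin{proof}
On a time window of length $T+1$, all Fourier coefficients of the increments of $M$ and $\tilde M$ are bounded by a deterministic constant. To bound the $H^{-2}$ norm it is therefore enough to control finitely many of them. By the exponential martingale inequality, each exceeds a fixed level with probability at most $Ce^{-c/\gamma}$. Sum over the windows starting at integer times and apply Gronwall's lemma to \eqref{sde}.
\end{proof}

\subsection{Proof of Theorem \ref{critical}}

The matrices $A^{(k)}$ converge as $|k|\to\infty$ to a matrix with eigenvalues $-1\pm\ii\sqrt\kappa$. Hence, for some $c_0\in(0,\mu/2)$,
\begin{align}\label{semigroup}
\norm{e^{-\mu t}e^{tA}-\Pi}\le Ce^{-c_0t},\qquad t\ge0 .
\end{align}
Since $F$ is odd, $F_0=F-A$ satisfies $\norm{DF_0(u)}\le C\norm u^2$ on bounded sets, both in $H$ and in $H^2$. A solution satisfies $e^{-\mu t}u(t)\to z$ at $-\infty$ if and only if it is $O(e^{\mu t})$ and
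\begin{align}\label{unstable}
u(t)=e^{\mu t}z+\int_{-\infty}^te^{(t-s)A}F_0(u(s))\,ds .
\end{align}
In either space, this is a contraction for the norm $\sup_{t\le t_0}e^{-\mu t}\norm{u(t)}$ once $e^{\mu t_0}\norm z$ is small. So $u^z$ exists, is unique, is an entire solution, and depends continuously on $z$. Moreover,
\begin{align}\label{uz}
\norm{u^z(t)}\le C\min(1,e^{\mu t}\norm z),\qquad\norm{u^z(t)-e^{\mu t}z}\le Ce^{3\mu t}\norm z^3 .
\end{align}

\subsubsection*{Step 1: comparison with a random solution}

Define
\begin{align*}
&Z_\gamma=\gamma^{-1/2}\Pi\Big(\pi_\gamma(0)+\int_0^\infty e^{-\mu s}dM(s)\Big),\qquad
m_j=\sup_{j\le t\le j+1}\Big\|\int_j^te^{(j-s)A}dM(s)\Big\|,\\
&\mathcal R=1+\gamma^{-1/2}\Big(\norm{\pi_\gamma(0)}+\sum_{j\ge0}e^{-\mu j/2}m_j\Big).
\end{align*}
We have $\mathbb E\norm{\pi_\gamma(0)}^2\le C\gamma$ and, by Doob's inequality, $\mathbb Em_j^2\le C\gamma$. Thus $\mathbb E\mathcal R\le C$, and we may work on the event $\mathcal R\le|\log\gamma|$. Cutting the integrals at integer times and using \eqref{semigroup}, we get $\norm{Z_\gamma}\le C\mathcal R$ and
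\[
\Big\|\gamma^{-1/2}e^{-\mu t}\Big(e^{tA}\pi_\gamma(0)+\int_0^te^{(t-s)A}dM(s)\Big)-Z_\gamma\Big\|\le C\mathcal Re^{-c_0t}.
\]
Put $u(t)=u^{Z_\gamma}(t-t_c)$ and $d(t)=\gamma^{-1/2}e^{-\mu t}\norm{\pi_\gamma(t)-u(t)}$. Duhamel's formula for \eqref{sde}, compared with \eqref{unstable}, gives
\[
d(t)\le C\big(\mathcal Re^{-c_0t}+\gamma\mathcal R^3+I(t)\big),\qquad
I(t)=\int_0^t\big(\norm{\pi_\gamma(s)}^2+\norm{u(s)}^2\big)d(s)\,ds .
\]
As long as $I\le1$ we have $d\le C\mathcal R$, so the bracket in $I$ is at most $Ck(s)$, where $k(s)=\min(1,\mathcal R^2\gamma e^{2\mu s})$. Now
\[
\int_0^tk(s)\,ds\le C(1+\log\mathcal R)+(t-t_c)^+,\qquad\int_0^\infty k(s)e^{-c_0s}ds\le C\mathcal R^2e^{-c_0t_c}.
\]
By Gronwall's lemma, $I(t)\le C\mathcal R^Ce^{C(t-t_c)^+}\gamma^c$ for $t\le2t_c$, as long as $I\le1$. If $\theta_1>1$ is close to $1$, this bound is at most $\gamma^{c/2}$ on $[0,\theta_1t_c]$. By continuity of $I$ it holds on that whole interval. Therefore
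\[
\norm{\pi_\gamma(t)-u(t)}\le C\gamma^{1/2}e^{\mu t}\big(e^{-c_0t}|\log\gamma|+\gamma^{c/2}\big),\qquad t\le\theta_1t_c .
\]
After decreasing $\theta_1$, this proves \eqref{follow}. With \eqref{uz}, it also gives $\gamma^{(\theta-1)/2}\pi_\gamma(\theta t_c)-Z_\gamma\to0$ in probability for $\theta\in(0,1)$.

\subsubsection*{Step 2: the law of $Z_\gamma$}

On a fixed interval $[0,T]$, Lemma \ref{track} and \eqref{eta} show that, uniformly and in probability, $\pi_\gamma(t)\to0$ and $\eta_\gamma(t)\to\eta(t):=\frac12(\ell_1-\ell_2)(1-e^{-2t})$. For smooth $\psi:\T\to\R^2$, consider the martingale
\[
X(t)=\gamma^{-1/2}\Big\langle\pi_\gamma(0)+\int_0^te^{-\mu s}dM(s),\psi\Big\rangle .
\]
Its jumps are $O(\gamma^{1/2})$. By \eqref{rates}, its predictable bracket $\pic X(T)$ is bounded and converges in probability to
\[
\int_0^T2e^{-2\mu t}\Big[(1-\ell_1\eta(t))\int_\T\psi_1^2+(1+\ell_2\eta(t))\int_\T\psi_2^2\Big]dt .
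\]
The exponential martingale of $\ii X$ gives $\mathbb E\exp\big(\ii X(T)+\frac12\pic X(T)\big)=\mathbb Ee^{\ii X(0)}+O(\gamma^{1/2})$. The right-hand side tends to $\exp(-\frac12\int|\psi|^2)$, by independence of the initial spins. Also $\mathbb E|X(\infty)-X(T)|^2\le Ce^{-2\mu T}$. Hence $X(\infty)$ is asymptotically centered Gaussian with variance $\sum_i\varsigma_i\int\psi_i^2$. Since $\Pi$ involves finitely many modes, $Z_\gamma\Rightarrow Z$. \qed

\subsection{Proof of Corollary \ref{gumbel}}

The first component of $Z$ is $\sqrt Y\cos2\pi(r-\vartheta)$, where $Y$ is exponential with mean $\varsigma$ and $\vartheta$ is uniform and independent of $Y$. By uniqueness, $u^Z(t,r)=u^*(t+\frac1{2\mu}\log Y,r-\vartheta)$. The variable $\mathcal G=-\log(Y/\varsigma)$ is standard Gumbel. The first Fourier coefficient of $u_1^*(t)$ is analytic in $t$ and equivalent to $e^{\mu t}/2$ at $-\infty$, so its zeros are isolated. As $\mathcal G$ has a density, the last claim follows. \qed

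\subsection{Proof of Theorems \ref{persist} and \ref{transient}}

Let $\M_1,\dots,\M_p$ be disjoint compact subsets of a metric space. A continuous path on $\R$ is \emph{ordered} if it is constant with value in some $\M_i$, or if it approaches $\M_i$ as $t\to-\infty$ and $\M_j$ as $t\to+\infty$, with $i<j$.

Let $\Phi$ be a stationary solution and $\Phi'=\partial_r\Phi$, so that $DF(\Phi)\Phi'=0$. The operator $DF(\Phi)$ is the sum of a smoothing operator and of multiplication by a smooth matrix with eigenvalues $-1\pm\ii\sqrt{b_1b_2}$. Its spectrum in $\{\re z>-1\}$ therefore consists of isolated eigenvalues of finite multiplicity, with smooth generalized eigenfunctions. We call $\Phi$ \emph{nondegenerate} if the operator induced by $DF(\Phi)$ on $H/\R\Phi'$ has no spectrum on the imaginary axis. In that case $\Phi$ is \emph{stable} if this spectrum lies in $\{\re z<0\}$, and \emph{unstable} otherwise.

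\begin{proposition}\label{class}
\begin{enumerate}
\item[(I)] Under the hypotheses of Theorem \ref{persist}, with $\delta$ small enough, every entire solution is ordered with respect to $\M_1=\{0\}$ and $\M_2=\{\Phi_\vartheta:\vartheta\in\T\}$.
\item[(II)] On an open set of parameters with unimodular Turing instability and with $(\beta_1,\beta_2)$ accumulating at $(3/2,0)$, every entire solution is ordered with respect to $\M_1$, $\M_2=\{0\}$, $\M_3=\{\Phi_\vartheta:\vartheta\in\T\}$ and $\M_4$. Each of $\M_1,\M_4$ is empty or a pair of opposite nonzero constants.
\end{enumerate}
In both cases $\Phi=\lim_{t\to\infty}u^*(t)$ is even and has nonzero first Fourier coefficient. All elements of the $\M_j$ are nondegenerate stationary solutions. Those of the last set $\M_p$ are stable and all others are unstable.
\end{proposition}

We postpone the proof to Section \ref{secclass} and first deduce the theorems.

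\subsubsection*{Step 1: reaching the stable set}

Combine the contraction in Lemma \ref{phase} with Lemma \ref{track}, on successive windows of a fixed large length. We obtain $\varepsilon_0>0$ such that, for every $\varepsilon>0$, with probability tending to one,
\begin{align}\label{trap}
\dist(\pi_\gamma(t),\M_p)\le Ce^{-c(t-t_0)}\dist(\pi_\gamma(t_0),\M_p)+\varepsilon
\end{align}
for all $t_0\le t\le\gamma^{-2}$ with $\dist(\pi_\gamma(t_0),\M_p)\le\varepsilon_0$. We claim that there is $C_*$ such that, for every $\varepsilon>0$,
\begin{align}\label{global}
\sup_{\sigma}\ \sup_{t\ge C_*|\log\gamma|}\mathbb P_\sigma\big(\dist(\pi_\gamma(t),\M_p)>\varepsilon\big)\to0,
\end{align}
where $\sigma$ ranges over initial configurations. By the Markov property, it suffices to treat $t=C_*|\log\gamma|$.

Let $B_j$ be the closed $\varepsilon_0$-neighbourhood of $\M_j$, with $\varepsilon_0$ small. Apply Lemma \ref{escape} at each integer time up to $\gamma^{-1}$. For some $C_1$, with probability tending to one, no stay in a set $B_j$ with $j<p$ lasts longer than $C_1|\log\gamma|$ before time $\gamma^{-1}$. We also impose \eqref{trap} and the event of Lemma \ref{track}, with $T\to\infty$ and $\varepsilon\to0$ slowly enough.

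Consider any sequence of trajectories in these events, with $\gamma\to0$. By compactness of $\mathcal K$, their translates by times in $[|\log\gamma|,C_*|\log\gamma|]$ have subsequences converging locally uniformly to entire solutions, and these are ordered. By Lemma \ref{order}, this time interval consists of a set of bounded length and at most $p$ intervals, each spent in a single $B_j$. If $C_*=1+p(C_1+1)$, one of these intervals is longer than $C_1|\log\gamma|$. It must be spent in $B_p$. In particular $\M_p$ is not empty, and \eqref{trap} gives \eqref{global}.

\subsubsection*{Step 2: the transient pattern}

Item (i) of Theorem \ref{transient} follows from \eqref{follow}, Corollary \ref{gumbel} and $u^*(t)\to\Phi$. Item (ii) follows from \eqref{global}, with $\M_4=\{\pm\Phi^{\rm h}\}$, because the law of the process and the invariant measure are unchanged by reversing all spins.

\subsubsection*{Step 3: the lasting pattern}

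Assume the hypotheses of Theorem \ref{persist}. Put $t_1=\theta_1t_c$ and let $\vartheta_\gamma$ be the phase of $Z_\gamma$. By \eqref{follow}, $\pi_\gamma(t_1)-\Phi_{\vartheta_\gamma}\to0$ in probability. Let $\Theta$ be the asymptotic phase of Lemma \ref{phase}. By \eqref{trap}, $\pi_\gamma(t)-\Phi_{\Theta(\pi_\gamma(t))}\to0$ in probability, uniformly on $[t_1,T/\gamma]$. We stop the process if it leaves $B_p$ after $t_1$, and lift $\Theta(\pi_\gamma)$ to $\R$.

Write $\delta^i_r$ for the Dirac mass at $r$ in the $i$-th component. Since $D\Theta\cdot F=0$, Taylor's formula shows that $\Theta(\pi_\gamma)$ has drift and bracket rate
\begin{align}\label{coefficients}
2\gamma^2\sum_{i,x}R_i(x)\,D^2\Theta(\pi_\gamma)[\delta^i_{\gamma x},\delta^i_{\gamma x}]+O(\gamma^2),\qquad
4\gamma^2\sum_{i,x}R_i(x)\big(D\Theta(\pi_\gamma)\delta^i_{\gamma x}\big)^2+O(\gamma^2).
\end{align}
Both are $O(\gamma)$. By Doob's inequality the phase moves by $o(1)$ in a time $o(\gamma^{-1})$, which proves (ii).

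For $t_\gamma\le C_*|\log\gamma|$, (i) follows from (ii). For larger times, and for the invariant measure, \eqref{global} shows that every limit law is carried by $\{\Phi_\vartheta\}$. It is translation invariant, because the microscopic laws are invariant under lattice translations. This proves (i).

For (iii), evaluate $a_i,b_i$ at $\phi_i*\Phi_i$, where $\Phi_1,\Phi_2$ are the components of $\Phi$, and put
\[
\bar\eta=\tfrac12(a_1\Phi_2+a_2\Phi_1+b_1-b_2),\quad
\bar R_1=\tfrac12(1-a_1\Phi_1-b_1\bar\eta),\quad
\bar R_2=\tfrac12(1-a_2\Phi_2+b_2\bar\eta).
\]
Solve \eqref{eta} on windows of fixed large length and use Lemma \ref{track}. Uniformly on $[2t_1,T/\gamma]$ and in probability, $\eta_\gamma$ approaches the translate of $\bar\eta$ by $\Theta(\pi_\gamma)$. By \eqref{rates}, $\gamma\sum_xR_i(x)\delta_{\gamma x}$ approaches the same translate of $\bar R_i$. In particular $\bar R_i\ge c$.

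The $\bar R_i$ are even. Reflection changes the sign of $\Theta$, so $r\mapsto D^2\Theta(\Phi)[\delta^i_r,\delta^i_r]$ is odd. The drift in \eqref{coefficients} is thus $o(\gamma)$, and the bracket rate is $\gamma(\mathsf D+o(1))$ with
\begin{align}\label{diffusion}
\mathsf D=4\sum_{i=1}^2\int_\T\bar R_i(r)\big(D\Theta(\Phi)\delta^i_r\big)^2dr .
\end{align}
This is positive because $D\Theta(\Phi)\Phi'=-1$. The jumps are $O(\gamma)$, so the martingale functional central limit theorem, applied conditionally on the configuration at time $t_1$, gives (iii). \qed

\subsection{Proof of Proposition \ref{class}}\label{secclass}

We argue along sequences of parameters indexed by $n$, an index that is often omitted. In this subsection, constants do not depend on $n$ and $o(\cdot)$ refers to $n\to\infty$. Put
\begin{align}\label{gk}
q_k=1-\alpha_2\hat\phi_2(k),\qquad g_k=1+\kappa/q_k-\alpha_1\hat\phi_1(k),\qquad\text{so that }\det A^{(k)}=q_kg_k .
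\end{align}
If $\alpha_2<1$ and $\alpha_1+\alpha_2<2$, the mode $k$ is stable exactly when $g_k>0$, and unstable exactly when $g_k<0$.

\subsubsection*{Step 1: two regimes}

\emph{Regime I} is any sequence satisfying the hypotheses of Theorem \ref{persist} with $\delta=\delta_n\to0$. Here $q_k\ge c$. From $g_1<0$ we get $\alpha_1>1$, that is, $\ell_1^2<1-1/\beta_1\le1/3-c$. Then $\lambda\le C\ell_1$ and $\kappa\le\ell_1\beta_2\lambda\le C\beta_2(\beta_1-1)\to0$. From $g_0>0$ we get $\alpha_1-1\le C\kappa$. Set
\[
c_3=\alpha_1\beta_1\big(\alpha_1-\tfrac23\beta_1\big)\in[c,C],\qquad\omega_0=-g_1\in(0,C\kappa],\qquad\rho_0^2=\omega_0/c_3 .
\]
The function
\[
\psi(x)=\log\Big(1+\kappa\sum_{j\ge0}\alpha_2^je^{-j\tilde\tau_2x}\Big)-\log\alpha_1+\tilde\tau_1x
\]
is convex on $[0,\infty)$, has $\psi'\le\tilde\tau_1$, and satisfies $g_k=(1+\kappa/q_k)(1-e^{-\psi(k^2)})$. Unimodularity gives $\psi(1)<0<\psi(4)$, and $\omega_0\le2|\psi(1)|$ for large $n$. Hence $3\tilde\tau_1\ge|\psi(1)|$, and $\psi(k^2)\ge(k^2-4)|\psi(1)|/3$ for $|k|\ge2$. It follows that, with $\omega=\omega_0$,
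\begin{align}\label{gap}
\tilde\tau_1\ge c\omega,\qquad g_k>0\ \ (k\ne\pm1),\qquad g_k\ge c\min(1,\omega k^2)\ \ (|k|\ge3).
\end{align}

For \emph{regime II}, let $\Gamma_*>0$ be a small numerical constant, chosen in Step 6. Put $\nu=\kappa\alpha_2$, $\omega_0=5\nu^2$ and $\rho_0^2=10\nu/3$. We require
\begin{align}\label{regime}
\begin{aligned}
&\beta_1\to\tfrac32,\qquad\beta_2\to0,\qquad\ell_1^2\to\tfrac13,\qquad\tau_2\to\infty,\\
&\alpha_1-\tfrac23\beta_1=\kappa+o(\nu),\qquad g_0/\omega_0\to\Gamma_*,\qquad g_1/\omega_0\to-\Gamma_* .
\end{aligned}
\end{align}
Then $\kappa$ and $\alpha_2$ are of order $\beta_2$, $\nu$ is of order $\kappa^2$, and $\alpha_1-1-\kappa=O(\nu)$.

Such sequences exist. The equations $\alpha_1-\frac23\beta_1=\kappa$ and $g_0=\Gamma_*\omega_0$ hold at $\beta_2=0$, $\beta_1=3/2$, $\ell_1^2=1/3$. Their Jacobian with respect to $(\beta_1,\lambda)$ is nonzero there, because $\partial_\lambda\alpha_1\neq0$. They can therefore be solved for small $\beta_2>0$. Take $\tau_2=1/\beta_2$. The identity
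\[
\alpha_1(1-e^{-\tilde\tau_1})=g_1-g_0+\kappa/q_0-\kappa/q_1=\nu(1+o(1))
\]
then determines $\tau_1>0$ such that $g_1=-\Gamma_*\omega_0$.

The same identity gives $\tilde\tau_1\sim\nu$ along any sequence satisfying \eqref{regime}. For $|k|\ge2$ we thus have $g_k=\alpha_1(\hat\phi_1(1)-\hat\phi_1(k))+o(\nu)\ge c\min(1,\nu k^2)$. So the instability is unimodular, and \eqref{gap} holds for any $\omega\le C\nu$.

It suffices to prove that, along every sequence in either regime, the corresponding conclusion holds for some $n$. For (I) this is an argument by contradiction. For (II), note that \eqref{regime} is preserved when the $n$-th point is moved within a sufficiently small ball. All but finitely many of these balls then consist of good parameters. In particular, we may pass to subsequences freely.

A \emph{scale} is a sequence of positive pairs $(\rho,\omega)$ with
\[
\omega=c_3\rho^2,\ \ \rho\le\rho_0\quad\text{in regime I},\qquad\qquad
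\omega=\tfrac9{20}\rho^4\le C\nu,\ \ \rho\ge\rho_0\quad\text{in regime II}.
\]
The pair $(\rho_0,\omega_0)$ is a scale, and \eqref{gap} holds at every scale.

\subsubsection*{Step 2: eliminating the second line}

In both regimes $\ell_2^2\le\ell_1^2\le1/3$, since $\beta_1(\frac13-\ell_1^2)=\alpha_1-\frac23\beta_1$. With $x=2\beta_ih$ and $y=\cosh(2\beta_i\lambda)\le2$, we have $a_i=\sinh x/(\cosh x+y)$ and
\[
\frac{d^2a_i}{dx^2}=-\frac{\big[y(\cosh x-1)+(2-y)(1+y)\big]\sinh x}{(\cosh x+y)^3}.
\]
Thus, for $h\in[0,1]$,
\begin{align}\label{concave}
a_2(h)\le\alpha_2h,\qquad a_1(h)\le\alpha_1h-c\big[(\tfrac13-\ell_1^2)h^3+h^5\big].
\end{align}
Let $u$ be an entire solution and $m=\sup_{\R\times\T}|u_1|$. Inverting $\partial_t+1$ in \eqref{hydro} gives $\sup|u_2|\le\ell_2m/q_0$, and then $m\le a_1(m)+\kappa m/q_0$. Therefore
\begin{align}\label{crude}
m^2\le C\kappa\ \text{ in regime I},\qquad m^4\le C\kappa\ \text{ in regime II}.
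\end{align}

Given a scale, we use the norms
\[
\norm w_p=\Big(\int_{-\infty}^04\omega e^{4\omega t}\int_\T|w|^p\,dr\,dt\Big)^{1/p},\qquad
\norm w_*=\sup_{t\le0,\ r}e^{\omega t}|w|,\qquad\norm w_\infty=\sup_{\R\times\T}|w| ,
\]
also for functions of time alone. Note that $\norm w_1\le\norm w_2\le C\norm w_*$. Let $Q$ and $G$ be the Fourier multipliers with symbols $q_k$ and $g_k$. Put
\[
Jw(t)=\int_0^\infty e^{-sQ}w(t-s)\,ds,\qquad\mathcal E=\kappa Q^{-1}J .
\]
The operator $e^{-sQ}$ is convolution with a positive measure of mass $e^{-q_0s}$, and $\omega\to0$. So $Q^{-1}$, $J$ and $\partial_tJ=1-QJ$ are uniformly bounded in all these norms, and $\mathcal E$ has norm $O(\kappa)$.

Let $u,\bar u$ be entire solutions, and now let $m=\max(\norm{u_1}_\infty,\norm{\bar u_1}_\infty)$. A \emph{variation along $(u,\bar u)$ with source $e$} is a continuous solution $(w,w_2)$ of
\[
\partial_t(w,w_2)=\int_0^1DF\big(\bar u+s(u-\bar u)\big)(w,w_2)\,ds+(e,0),
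\]
defined for $t\in\R$ or for $t\le0$, with at most linear growth in $t$. Sources are bounded, and are zero unless mentioned. Examples are $u-\bar u$ and $u$ itself. We refer to a variation by its first component. With $v=\ell_1w_2$, the equations read
\begin{align}\label{system}
\partial_tw=-w+\alpha_1\phi_1*w+v+n_1+e,\qquad\partial_tv=-Qv-\kappa w+n_2 .
\end{align}
Here $n_1$ is the averaged differential, applied to $(\phi_1*w,v)$, of the function $N(h,v)=a_1(h)-\alpha_1h+v(b_1(h)/\ell_1-1)$. By \eqref{ab},
\begin{align}\label{taylor}
N(h,v)=-\alpha_1\beta_1h^2\big[(\alpha_1-\tfrac23\beta_1)h+v\big]+\alpha_1\beta_1^4\big(\tfrac2{15}-\ell_1^2+\ell_1^4\big)h^5+O(h^7)+vO(h^4),
\end{align}
and this expansion can be differentiated. Using \eqref{ab}, $|u_2|+|\bar u_2|\le C\ell_2m$ and $\ell_2^2\le\kappa$, we also find $|n_2|\le C\beta_2^2\kappa m^2(\phi_2*|v|+\kappa|w|)$. Since $v=-\kappa Jw+Jn_2$, in each of our norms
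\begin{align}\label{slave}
\norm v\le C\kappa\norm w,\qquad\norm{n_2}\le C\beta_2^2\kappa^2m^2\norm w .
\end{align}
Substituting $v$ and using $J=Q^{-1}(1-\partial_tJ)$, we obtain the scalar equation
\begin{align}\label{scalar}
\partial_t(w-\mathcal Ew)+Gw=f,\qquad f=n_1+Jn_2+e .
\end{align}

\begin{lemma}\label{modes}
Let $d_k=g_k^++8\omega$ and $\tilde f=f+8\omega w+|g_1|w^{(1)}$, where $w^{(1)}$ is the projection of $w$ on the modes $\pm1$. Denote by $\hat w_k,\tilde f_k$ the Fourier coefficients of $w,\tilde f$. In each of the norms $\norm\cdot_1$, $\norm\cdot_2$, $\norm\cdot_*$,
\[
d_k\norm{\hat w_k}+\norm{\partial_t\hat w_k}\le C\norm{\tilde f_k}.
\]
Moreover, for $K\ge2$,
\begin{align}\label{tails}
|\hat w_k(0)|\le\frac C\omega\norm{\tilde f}_1,\qquad\sum_{|k|>K}\hat\phi_1(k)|\hat w_k(0)|\le\frac C{\omega\sqrt K}\norm{\tilde f}_2 .
\end{align}
\end{lemma}

\begin{proof}
We have $(\partial_t+d_k)\hat w_k=\tilde f_k+\mathcal E\partial_t\hat w_k$. Convolution with $e^{-d_kt}\mathbf 1_{t>0}$ has norm at most $(d_k-4\omega)^{-1}\le2/d_k$. The first inequality follows by absorbing the term with $\mathcal E$. Next, for $p=1,2$,
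\[
|\hat w_k(0)|^p\le\norm{\hat w_k}_p^p+C\omega^{-1}\norm{\hat w_k}_p^{p-1}\norm{\partial_t\hat w_k}_p .
\]
The case $p=1$ gives the first bound in \eqref{tails}. The case $p=2$ gives $|\hat w_k(0)|^2\le C\norm{\tilde f_k}_2^2/(\omega d_k)$. By \eqref{gap}, $\hat\phi_1(k)^2/d_k\le C/(\omega k^2)$ for $|k|\ge3$. We conclude by Cauchy--Schwarz and Parseval.
\end{proof}

\subsubsection*{Step 3: the effective nonlinearity}

Write $\pic w=\int_\T w$. For a scalar function $w$, let
\[
N_0(w)=-c_3w^3\ \text{ in regime I},\qquad N_0(w)=\tfrac32\nu w^2\pic w-\tfrac9{20}w^5\ \text{ in regime II}.
\]

\begin{lemma}\label{nonlinear}
In regime II, $m^4\le C\nu$. In both regimes, let $\norm\cdot$ stand for $\norm\cdot_*$ or $\norm\cdot_\infty$. Uniformly over variations with $\norm w\le1$ and $\norm e\le C\omega$, we have $\norm{w-\phi_1*w}=o(1)$ and
\[
\Big\|f-e-\int_0^1DN_0\big(\bar u_1+s(u_1-\bar u_1)\big)w\,ds\Big\|=
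\begin{cases}o(m^2)&\text{in regime I},\\o(\nu m^2+m^4)&\text{in regime II}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\mathcal Dw=\alpha_1(\phi_1*w-w)$. By Gaussian scaling, $\phi_1^{*(j+1)}-\phi_1^{*j}$ has total variation at most $C/(j+1)$, uniformly in $\tau_1$. Expanding $e^{s\mathcal D}$ as a Poisson mixture of these powers shows that $\mathcal De^{s\mathcal D}$ has norm at most $C/(1+s)$ on $C(\T)$.

Write $\partial_tw=\mathcal Dw+z$, with $z=(\alpha_1-1)w+v+n_1+e$. Let $\varpi=\kappa$ in regime I and $\varpi=\nu$ in regime II, so that $\omega\le C\varpi$. Duhamel's formula over a time $1/\varpi$ gives
\begin{align}\label{slow}
\norm{\partial_tw}+\norm{\mathcal Dw}\le C\big(\varpi+|\log\varpi|\,\norm z\big).
\end{align}

In regime I, $\norm z\le C\kappa$ by \eqref{crude}, \eqref{taylor} and \eqref{slave}. Hence $\norm{\mathcal Dw}=o(1)$. This applies also to $u_1/m$ and $\bar u_1/m$ in the supremum norm. The claim now follows from \eqref{taylor} and \eqref{slave}.

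In regime II the leading cubic terms cancel, and we need more precision. By \eqref{system},
\[
\kappa w+v=\alpha_2\phi_2*v-\partial_tv+n_2,\qquad\partial_tv=-\kappa J\partial_tw+\partial_tJn_2 .
\]
Therefore
\begin{align}\label{cancel0}
\norm{\kappa w+v-\alpha_2\phi_2*v}\le C\kappa\norm{\partial_tw}+o(\nu).
\end{align}
Also $\norm{n_1}\le C(\kappa m^2+m^4)\le C(\nu+m^4)$. As $\alpha_1-1-\kappa=O(\nu)$, we get $\norm z\le C(\nu+m^4+\kappa\norm{\partial_tw})$. Since $\kappa|\log\nu|\to0$, \eqref{slow} and \eqref{crude} yield
\[
\norm{\partial_tw}+\norm{\mathcal Dw}\le C|\log\kappa|(\nu+m^4)=o(1).
\]
Insert this in \eqref{cancel0}, and use $\alpha_2\to0$ and the uniform convergence $\phi_2\to1$. We obtain
\begin{align}\label{cancel}
\norm{\kappa w+v+\nu\pic w}+\norm{\kappa\phi_1*w+v+\nu\pic w}=o(\nu+m^4).
\end{align}
Apply \eqref{cancel} to $w=u_1/m$, with $\bar u=0$, in the supremum norm. The first equation of \eqref{hydro} becomes
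\[
\partial_tu_1+(1+\kappa)u_1=a_1(\phi_1*u_1)+O(\nu m+\kappa m^3)+o(m^5).
\]
Taking suprema and using \eqref{concave}, we get $m^4\le C(\nu+\kappa m^2)$, so $m^4\le C\nu$. Finally, in \eqref{taylor} we have $\alpha_1\beta_1\to3/2$ and $\alpha_1-\frac23\beta_1=\kappa+o(\nu)$, and the coefficient of $h^5$ tends to $-9/20$. The last claim follows from \eqref{slave} and from \eqref{cancel}, applied to $w$, $u_1/m$ and $\bar u_1/m$.
\end{proof}

\subsubsection*{Step 4: passing to the limit}

Fix a scale. We may assume that the limits $\Gamma_k=\lim g_k/\omega\in[-\infty,\infty]$ exist, as well as $\chi=\lim\rho_0^2/\rho^2$ in regime II. Let $\mathcal X\subset L^2(\T)$ be the closed span of the modes with finite $\Gamma_k$. Let $\Gamma$ be the multiplier $(\Gamma_k)$ on $\mathcal X$, and $\Pi_{\mathcal X}$ the orthogonal projection. By \eqref{gap}, $\Gamma_k\ge0$ for $k\ne\pm1$, and $\Gamma_k\ge ck^2$ for $|k|\ge3$. Put $\mathcal N(U)=-U^3$ in regime I, and $\mathcal N(U)=\chi U^2\pic U-U^5$ in regime II. The limit equation, understood mode by mode, is
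\begin{align}\label{limit}
\partial_tU=-\Gamma U+\Pi_{\mathcal X}\mathcal N(U),\qquad U(t)\in\mathcal X .
\end{align}
We rescale solutions, variations and sources by
\[
U_n(t)=\rho^{-1}u_{n,1}(t/\omega),\qquad W_n(t)=w_n(t/\omega),\qquad E_n(t)=\omega^{-1}e_n(t/\omega).
\]

\begin{lemma}\label{compact}
\begin{enumerate}
\item[(a)] If the $U_n$ are uniformly bounded, a subsequence converges locally uniformly on $\R\times\T$ to a solution of \eqref{limit}.
\item[(b)] Suppose that $\Gamma_1$ is finite, that $U_n,\bar U_n$ are uniformly bounded, and that both converge locally uniformly to an equilibrium $\Psi$. Let $W_n$ be variations along them with $|W_n|\le C(1+|t|)$, and with uniformly bounded sources $E_n\to E$ locally uniformly. Then a subsequence of $W_n$ converges locally uniformly to an $\mathcal X$-valued solution of
\[
\partial_tW=\mathcal L_\Psi W+\Pi_{\mathcal X}E,\qquad\mathcal L_\Psi=-\Gamma+\Pi_{\mathcal X}D\mathcal N(\Psi).
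\]
If $E_n=0$ and $W=0$, the modes $\pm1$ of $\partial_tW_n(0)$ tend to zero along this subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take $w_n=u_{n,1}/\rho$. In both parts the error in Lemma \ref{nonlinear} is $o(\omega)$, and $\norm f_*\le C\omega$. If $\Gamma_1$ is finite, it follows that $\norm{\tilde f}_*\le C\omega$. If $\Gamma_1=-\infty$, we are in case (a) and $w_n$ is bounded on $\R$. Solving the equation of the mode $1$ backwards from $+\infty$ gives, as in Lemma \ref{modes},
\[
|g_1|\norm{\hat w_1}_\infty+\norm{\partial_t\hat w_1}_\infty\le C\norm f_\infty\le C\omega .
\]
So again $\norm{\tilde f}_*\le C\omega$. The same bounds hold for translates by bounded rescaled times.

By Lemma \ref{modes}, the Fourier coefficients of $W_n$ are locally equi-Lipschitz, those with $|\Gamma_k|=\infty$ tend to zero, and the Fourier series of $\phi_1*W_n$ have uniformly small tails. Since $W_n-\phi_1*W_n\to0$, a subsequence converges locally uniformly. Divide \eqref{scalar} by $\omega$. In each mode the term containing $\mathcal E$ is $O(\kappa)$, and Lemma \ref{nonlinear} identifies the limit of $f/\omega$.

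Finally, if $E_n=0$, linearity and the same estimates bound the modes $\pm1$ of $\partial_tW_n(0)$ by $C\norm{w_n}_*$. This tends to zero if $W=0$.
\end{proof}

\subsubsection*{Step 5: the amplitude of entire solutions}

\begin{lemma}\label{amplitude}
For large $n$, every entire solution satisfies $m=\norm{u_1}_\infty\le C\rho_0$. In regime I, every nonzero entire solution also satisfies $m\ge c\rho_0$.
\end{lemma}

\begin{proof}
Suppose that $m/\rho_0\to\infty$ in regime II, or that $0<m/\rho_0\to0$ in regime I. Then $\rho=m$ defines a scale, by Lemma \ref{nonlinear}. After translations in time, Lemma \ref{compact}(a) gives a nonzero bounded solution $U$ of \eqref{limit} on $\R$. In both cases all finite $\Gamma_k$ are nonnegative, and $\mathcal N(U)=-U^j$ with $j=5$ or $j=3$. Thus $\frac d{dt}\norm U_{L^2}^2\le-2\norm U_{L^2}^{j+1}$, which is impossible for a nonzero solution bounded as $t\to-\infty$.

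It remains to prove the upper bound in regime I. Take $\omega=\omega_0$, $w=u_1$, $\bar u=0$ and $h=\phi_1*w$. By \eqref{slave} and the first equation of \eqref{hydro}, $\norm w\le C\norm h$ in each of our norms. With $h_2=\phi_2*u_2$, we have $\norm{h_2}_p\le C\ell_2\norm w_p$ and $|n_2|\le C\ell_1(|h_2|^3+\ell_2|w|h_2^2)$. H\"older's inequality then gives
\begin{align}\label{cubic}
\norm{f-a_1(h)+\alpha_1h}_p\le C\kappa\norm w_{3p}^3,\qquad\norm f_p\le C\norm w_{3p}^3 .
\end{align}

Pair \eqref{scalar} with $\phi_1*(w-\mathcal Ew)=h-\mathcal Eh$ in the inner product of $\norm\cdot_2$. Since $\hat\phi_1>0$, integration by parts shows that the time derivative contributes at least $-C\omega\norm w_2^2$. So does the term with $G$, because $g_k+\omega\ge0$ and $\mathcal E$ has norm less than one on each mode. By \eqref{concave} and \eqref{cubic} with $p=4/3$, the right-hand side contributes at most $-(c-C\kappa)\norm w_4^4$. Hence $\norm w_4^4\le C\omega\norm w_2^2\le C\omega\norm w_4^2$, that is, $\norm w_4^2\le C\omega$.

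By \eqref{cubic} and $\norm w_6^3\le m\norm w_4^2$, we get $\norm{\tilde f}_1\le C\omega^{3/2}$ and $\norm{\tilde f}_2\le C\omega m$. Apply \eqref{tails} to all time translates of $u$:
\[
m\le C\norm h_\infty\le CK\sqrt\omega+CK^{-1/2}m .
\]
A fixed large $K$ gives $m\le C\sqrt\omega\le C\rho_0$.
\end{proof}

From now on the scale is $(\rho_0,\omega_0)$.

\subsubsection*{Step 6: the limit equations}

\begin{lemma}\label{portrait}
The bounded solutions of \eqref{limit} on $\R$ are ordered in $C(\T)$ with respect to sets of equilibria $M_1,\dots,M_p$. In regime I these are $\{0\}$ and a circle. In regime II they are a pair of opposite constants, $\{0\}$, a circle, and another pair of opposite constants. The circle consists of the translates of an even function with zero mean and nonzero first Fourier coefficient.

Let $\Psi$ be an even equilibrium, with $\Psi\ne0$ in regime I. Then $\mathcal L_\Psi$ is self-adjoint and bounded above, has compact resolvent, and has kernel $\R\Psi'$. It is nonpositive if $\Psi\in M_p$. Otherwise it has an even eigenfunction with positive eigenvalue.
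\end{lemma}

\begin{proof}
\emph{Regime I.} Here $\Gamma_{\pm1}=-1$, and \eqref{limit} is the gradient flow on $\mathcal X$ of
\[
\mathcal F(U)=\tfrac12\pic{U,\Gamma U}+\tfrac14\int_\T U^4 .
\]
By Duhamel's formula, bounded solutions on $\R$ are bounded in the domain of $(\Gamma+2)^{3/4}$. They are thus precompact in the form domain, which embeds in $H^1$. Since $\frac d{dt}\mathcal F(U)=-\norm{\partial_tU}_{L^2}^2$, their limit sets consist of equilibria. The functional $\mathcal F$ has a minimizer, with negative value. The ordering follows once we show that the nonzero equilibria form one circle.

Let $\mathcal X_\perp$ be the subspace of the form domain on which the modes $\pm1$ vanish. There $\Gamma\ge0$, so $\mathcal F$ is strictly convex along $\mathcal X_\perp$. An equilibrium is therefore determined by its modes $\pm1$, and inherits their symmetries. So a nonzero equilibrium $\Psi$ has nonzero first coefficient, satisfies $\Psi(\cdot+\frac12)=-\Psi$, and is even after a translation.

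For such an even $\Psi$, let $\mathfrak q_\Psi(W)=\pic{W,\Gamma W}+\int\Psi^2W^2$. This form is positive on $\mathcal X_\perp\setminus\{0\}$: a null vector would be a trigonometric polynomial vanishing wherever $\Psi\neq0$. Also $\Psi$ lies in the kernel of the associated operator. Every even $W$ lies in $\R\Psi+\mathcal X_\perp$. Hence $\mathfrak q_\Psi\ge0$ on even functions, with equality only on $\R\Psi$. If $\tilde\Psi$ is another nonzero even equilibrium, then, in the spirit of \cite{BO86},
\[
0\le\mathfrak q_\Psi(\tilde\Psi)+\mathfrak q_{\tilde\Psi}(\Psi)=-\int_\T(\Psi^2-\tilde\Psi^2)^2 .
\]
Thus $\tilde\Psi=\pm\Psi$, as required.

The form of $-\mathcal L_\Psi$ is $\mathfrak q_\Psi(W)+2\int\Psi^2W^2$. It is positive on nonzero even functions and on $\mathcal X_\perp\setminus\{0\}$. Odd functions lie in $\R\Psi'+\mathcal X_\perp$, and $\mathcal L_\Psi\Psi'=0$. This proves the assertion on $\mathcal L_\Psi$.

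\emph{Regime II.} Now $\chi=1$, $\Gamma_0=\Gamma_*$, $\Gamma_{\pm1}=-\Gamma_*$, and $\mathcal X$ is spanned by the modes $0,\pm1$. Write $U=y+x\cos2\pi(r-\vartheta)$. By reflection symmetry $\vartheta$ is constant. The variables $X=x^2$ and $Y=y^2$ satisfy $\dot X=2XP_1$ and $\dot Y=2YP_2$, where
\begin{align*}
P_1&=\Gamma_*+2Y-5Y^2-\tfrac{15}2XY-\tfrac58X^2,\\
P_2&=-\Gamma_*+Y+\tfrac12X-Y^2-5XY-\tfrac{15}8X^2 .
\end{align*}
For small $\Gamma_*$ there is no equilibrium with $X,Y>0$. Indeed, $P_1=0$ keeps such equilibria bounded, and $P_1+P_2=0$ keeps them away from the origin. Letting $\Gamma_*\to0$ would give a common zero $(X,Y)\ne(0,0)$ for $\Gamma_*=0$. It has $Y>0$, and $s=X/Y\ge0$ satisfies
\[
\big(1+\tfrac s2\big)\big(5+\tfrac{15}2s+\tfrac58s^2\big)=2\big(1+5s+\tfrac{15}8s^2\big).
\]
This reads $3+\frac58s^2+\frac5{16}s^3=0$, which is impossible.

Let $Y_-<Y_+$ be the roots of $Y-Y^2=\Gamma_*$, and let $X_*=(8\Gamma_*/5)^{1/2}$. For small $\Gamma_*$, the equilibria in the closed quadrant are, in order:
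\begin{enumerate}
\item $(0,Y_-)$, a source, since $P_1>0$ and $\partial_YP_2>0$;
\item $(0,0)$, a saddle whose stable manifold lies in the $Y$-axis;
\item $(X_*,0)$, a saddle whose stable manifold lies in the $X$-axis, since $P_2=X_*/2-4\Gamma_*>0$;
\item $(0,Y_+)$, a sink, since $P_1$ is close to $-3$ and $\partial_YP_2<0$.
\end{enumerate}
There is no periodic orbit, since it would surround an interior equilibrium. An orbit converging forward to one of the first three points lies in an axis. Hence every connection between equilibria moves forward in the list, and there are no cycles of connections. The Poincar\'e--Bendixson theorem gives the ordering.

At an even equilibrium, $\mathcal L_\Psi$ is diagonal in the basis $1,\cos2\pi r,\sin2\pi r$. Its eigenvalues are $(P_2+2Y\partial_YP_2,P_1,P_1)$ if $X=0$, and $(P_2,2X\partial_XP_1,0)$ at $(X_*,0)$. The remaining claims follow from the list.
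\end{proof}

\subsubsection*{Step 7: return to the hydrodynamic equations}

Let $B_j$ be the closed neighbourhood of $M_j$ in $C(\T)$ of a fixed small radius. Let $\mathcal S_j^n$ be the family of entire solutions whose rescaled first component stays in $B_j$ for all time. By Lemmas \ref{compact}--\ref{portrait}, Lemma \ref{order} applies to any sequence $U_n$. So, for large $n$, each entire solution either belongs to some $\mathcal S^n_j$, or has $U_n$ in $B_i$ near $-\infty$ and in $B_j$ near $+\infty$, with $i<j$. In the latter case its time translates accumulate on $\mathcal S_i^n$ and $\mathcal S_j^n$.

It remains to identify these families and their stability. By Lemma \ref{compact}(a), their rescaled members approach $M_j$ uniformly in time as $n\to\infty$. Below, $\Psi$ is an equilibrium as in the second part of Lemma \ref{portrait}. By the spectral theorem, a solution of $\partial_tW=\mathcal L_\Psi W$ on $\R$ with at most linear growth is a constant multiple of $\Psi'$. If $\Psi\in M_p$, the same is true on $(-\infty,0]$.

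\emph{(a) Uniqueness.} Suppose that $U_n,\bar U_n\to\Psi$ uniformly on $\R\times\T$, and that both are even if $\Psi$ is non-constant. Then $u_n=\bar u_n$ for large $n$. Otherwise $U_n\ne\bar U_n$, by \eqref{slave}. Divide their difference by its supremum norm and translate in time. Lemma \ref{compact}(b) produces a nonzero multiple of $\Psi'$. This is impossible if $\Psi$ is constant, and contradicts evenness otherwise.

Apply this to a solution and its translates in time and space. We find that near each constant $\Psi$ there is at most one entire solution, and that it is constant. Together with the lower bound in Lemma \ref{amplitude}, this also shows that the family associated with $\{0\}$ contains only the zero solution in both regimes.

\emph{(b) The pattern.} By uniqueness in \eqref{unstable}, $u^*$ is even and changes sign under translation by $1/2$. It is nonzero and tends to zero at $-\infty$, so it ends in a later set $B_j$. As it has zero mean, this set is the neighbourhood of the circle. Its time translates therefore accumulate on an even member $\Phi_n$ of the corresponding family, and $\Phi_n$ is stationary by (a). Along a subsequence, its rescaled first component $\Psi_n$ converges to an even point $\Psi$ of the circle.

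The norms $\norm{\Psi_n'}_\infty$ are bounded. Indeed, by Lemma \ref{compact}(b), the sequence $\Psi_n'/\norm{\Psi_n'}_\infty$ is precompact and its limit points are nonzero multiples of $\Psi'$. These have nonzero first Fourier coefficient, while the first coefficient of $\Psi'_n$ is bounded.

\emph{(c) A consequence of Lemma \ref{compact}(b).} Let $W_n$ be variations as in that lemma, without source. They are defined on $\R$, or possibly only on $(-\infty,0]$ if $\Psi\in M_p$. If $\Psi$ is non-constant, assume that $\pic{W_n(0),\sin2\pi\cdot}=0$. Every limit is then zero, so
\begin{align}\label{rigid}
\sup_r|W_n(0,r)|\to0,\qquad\pic{\partial_tW_n(0),\sin2\pi\cdot}\to0 .
\end{align}

\emph{(d) No other solution stays near the circle.} Let $u_n$ belong to the family of the circle. Let $\vartheta_n(t)$ be the smooth phase for which the first Fourier coefficients of $U_n(t)$ and $\Psi_n(\cdot-\vartheta_n(t))$ have the same argument. Put
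\[
\Delta_n=\sup_t\Big(\sup_r|U_n(t,r)-\Psi_n(r-\vartheta_n(t))|+|\dot\vartheta_n(t)|\Big)<\infty .
\]
Suppose $\Delta_n>0$ along a subsequence. After translations, the expression in brackets is at least $\Delta_n/2$ at $t=0$, and $\vartheta_n(0)=0$. Then $U_n\to\Psi$ locally uniformly. By (b), $W_n=(U_n-\Psi_n)/\Delta_n$ satisfies $|W_n|\le C(1+|t|)$, so (c) applies. Differentiating $\pic{U_n(t),\sin2\pi(\cdot-\vartheta_n(t))}=0$ gives
\[
\pic{\partial_tW_n(0),\sin2\pi\cdot}=2\pi\Delta_n^{-1}\dot\vartheta_n(0)\pic{U_n(0),\cos2\pi\cdot}.
\]
The last factor stays away from zero, so \eqref{rigid} contradicts the normalization. Hence, for large $n$, the family consists of the translates of $\Phi_n$. Since $u^*$ is even, it converges to $\Phi_n$.

\emph{(e) Nondegeneracy and stability.} Now let $\Phi_n$ be any of the nonzero even stationary solutions found above, with rescaled first component $\Psi_n\to\Psi$. Suppose that, along a subsequence,
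\[
DF(\Phi_n)y=\omega(zy+s\rho^{-1}\Phi_n'),\qquad y\notin\mathbb C\Phi_n',
\]
with $\re z=0$, or with $\re z\ge0$ and $\Psi\in M_p$. If $\Phi_n$ is constant, take $s=0$. Otherwise subtract from $y$ a multiple of $\Phi_n'$, so that its first component $y_1$ is orthogonal to $\sin2\pi r$. Normalize by $\norm{y_1}_\infty+|s|=1$. This is possible because $y_1=0$ and $s=0$ would force $b_1y_2=0$. The real and imaginary parts of
\[
W_n(t)=e^{zt}y_1+s\Psi_n'\int_0^te^{zt'}dt'
\]
satisfy the hypotheses of (c). So \eqref{rigid} gives $y_1\to0$ and $s\to0$, a contradiction. Thus $\Phi_n$ is nondegenerate, and it is stable if $\Psi\in M_p$.

\emph{(f) Instability.} Zero is nondegenerate and unstable by unimodularity. Let $\Psi\notin M_p$ be nonzero, and suppose that $\Phi_n$ is stable along a subsequence. Since $\Phi_n'$ is odd, $e^{tDF(\Phi_n)}$ decays on even functions. Let $\psi$ be an even eigenfunction of $\mathcal L_\Psi$ with positive eigenvalue. Take the source $E_n(t,r)=(1-|t|)^+\psi(r)$, and the variation $W_n$ along $\Phi_n$ that vanishes for $t\le-1$.

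This variation is even and bounded in $H$. Its convolutions with $\phi_i$ are then bounded, and so is $W_n$ itself, by the pointwise linear system. If $\norm{W_n}_\infty$ is bounded along a subsequence, Lemma \ref{compact}(b) gives a bounded limit whose component along $\psi$ grows exponentially. If $\norm{W_n}_\infty\to\infty$, normalizing and translating in time gives a nonzero even multiple of $\Psi'$. Both are impossible. \qed

\subsection{Proof of Theorem \ref{linear}}

Assume (i). Stability of the mode $0$ gives $\alpha_1+\alpha_2<2$, hence $\alpha_2<1$, and $g_0>0$ in the notation \eqref{gk}. The last inequality reads $(\alpha_1-1)(1-\alpha_2)<\kappa$. Some $g_k$ is negative, so $\alpha_1>1+\kappa$. This is (iii).

Assume (iii), so that the mode $0$ is stable. Choose $\tau_1$ with $\alpha_1e^{-4\tilde\tau_1}<1+\kappa<\alpha_1e^{-\tilde\tau_1}$. Then $g_k>0$ for $|k|\ge2$ and every $\tau_2$, while $g_1<0$ for large $\tau_2$. This proves (ii), which implies (i).

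Finally, let $\beta_2<1<\beta_1$ and $\beta_1+\beta_2<2$. As $\lambda$ increases from $0$, $\alpha_1-1-\kappa$ decreases strictly from a positive value to a negative one. Where it vanishes, $\kappa>(\alpha_1-1)(1-\alpha_2)$. So (iii) holds for all slightly smaller $\lambda$. \qed

\section{Appendix}

\begin{lemma}\label{order}
Let $M_1,\dots,M_p$ be disjoint compact subsets of a normed space, whose closed $\varepsilon$-neighbourhoods $B_j$ are at positive distance from each other. Let $x_n$ be paths and $I_n$ intervals. Suppose that, for all $t_n\in I_n$, every subsequence of $x_n(t_n+\cdot)$ has a further subsequence converging locally uniformly on $\R$ to an ordered path. Put $D_n=\{t\in I_n:x_n(t)\notin\bigcup_jB_j\}$.

Then there is $T$ such that, for large $n$, $D_n$ is covered by $p-1$ intervals of length $T$. Suppose also that $I_n=\R$ and that the $x_n$ are continuous. Then, for large $n$ with $D_n\ne\emptyset$, $x_n$ lies in some $B_i$ before $D_n$ and in some $B_j$ after $D_n$, with $i<j$.
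\end{lemma}

\begin{proof}
Take $t_n,t_n'\in D_n$ with $t_n'-t_n\to\infty$. Limits at these times are non-constant. Say they go from $M_i$ to $M_j$ and from $M_{i'}$ to $M_{j'}$. We claim that $j\le i'$.

Choose $T_0$ after which the first limit is within $\varepsilon/2$ of $M_j$, and put $s_n=\inf\{t\ge t_n+T_0:x_n(t)\notin B_j\}$. Then $s_n\le t_n'$ and $s_n-t_n\to\infty$. A limit at $s_n$ lies in $B_j$ at negative times and is outside $M_j$ at time zero. So it goes from $M_j$ to a set of higher index. If $t_n'-s_n$ is bounded along a subsequence, then $i'=j$. Otherwise repeat the argument with $s_n$ in place of $t_n$. The index increases at each repetition, so the procedure stops and proves the claim.

If no covering existed, we could find, along a subsequence, $p$ points of $D_n$ with diverging mutual distances. By the claim they would give $p+1$ strictly increasing indices, which is impossible. For the last assertion, take $t_n,t_n'\in D_n$ within distance one of $\inf D_n$ and $\sup D_n$. Apply the claim, or use a single limit if $t_n'-t_n$ is bounded. Outside $D_n$ a continuous path cannot change neighbourhood, which finishes the proof.
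\end{proof}

In the last two lemmas, $\Phi$ is a nondegenerate stationary solution that is constant or has nonzero first Fourier coefficient. Then $\M=\{\Phi_\vartheta:\vartheta\in\T\}$ is a point or a smoothly embedded circle in $H$.

\begin{lemma}\label{phase}
If $\Phi$ is stable, then $\dist(S_tu,\M)\le Ce^{-ct}\dist(u,\M)$ for $u$ near $\M$. If moreover $\M$ is a circle, there is a smooth $\T$-valued map $\Theta$, defined near $\M$, such that $S_tu\to\Phi_{\Theta(u)}$. In particular $D\Theta\cdot F=0$, and $\Theta$ is equivariant under translations.
\end{lemma}

\begin{proof}
Let $L=DF(\Phi)$, let $\Pi^0$ be its spectral projection on $\R\Phi'$, and let $\Pi^-=1-\Pi^0$. Choose $c$ with $\norm{e^{tL}\Pi^-}\le Ce^{-2ct}$. Put $F_\vartheta(w)=F(\Phi_\vartheta+w)-Lw$. For $\xi\in\Pi^-H$, consider
\[
w(t)=e^{tL}\xi+\int_0^te^{(t-s)L}\Pi^-F_\vartheta(w(s))\,ds-\int_t^\infty\Pi^0F_\vartheta(w(s))\,ds
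\]
in the space of continuous paths with $\sup_{t\ge0}e^{ct}\norm{w(t)}<\infty$. Since $F_\vartheta(0)=0$, the right-hand side is a smooth function of $(\vartheta,\xi,w)$. Its derivative in $w$ vanishes at the origin. The implicit function theorem gives a solution $w_{\vartheta,\xi}$ of norm $O(\norm\xi)$, smooth in $(\vartheta,\xi)$ near zero.

The path $\Phi_\vartheta+w_{\vartheta,\xi}$ solves \eqref{hydro}. The map $(\vartheta,\xi)\mapsto\Phi_\vartheta+w_{\vartheta,\xi}(0)$ has differential $(\vartheta,\xi)\mapsto-\vartheta\Phi'+\xi$ at zero, so it is a local diffeomorphism. Let $\Theta$ be the first coordinate of its inverse. Translations extend the construction around $\M$, and the local definitions agree because limits are unique. If $\Phi$ is constant, omit $\vartheta$ and $\Pi^0$.
\end{proof}

\begin{lemma}\label{escape}
If $\Phi$ is unstable, there are $\varepsilon,c,C>0$ such that, for small $\gamma$, every initial configuration and every $T$,
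\[
\mathbb P\big(\dist(\pi_\gamma(t),\M)\le\varepsilon\ \text{ for all }t\le T\big)\le C\gamma^{-2}e^{-cT}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_\vartheta^\pm$ be the spectral projections of $L_\vartheta=DF(\Phi_\vartheta)$ for $\{\pm\re z>0\}$. For a small $\delta_0>0$, define
\[
\mathfrak q_\vartheta(w)=\int_0^\infty\Big(\norm{e^{-tL_\vartheta}\Pi_\vartheta^+w}^2-\delta_0\norm{e^{tL_\vartheta}\Pi^-_\vartheta w}^2\Big)dt .
\]
This form is smooth in $\vartheta$. For $u$ near $\M$, write $u=\Phi_\vartheta+w$ with $\Phi_\vartheta$ the nearest point of $\M$, and put $V(u)=\mathfrak q_\vartheta(w)$. Then $V$ is smooth, $DV(u)=O(\norm w)$, and $D^2V(\Phi_\vartheta)=2\mathfrak q_\vartheta$. Since $\Pi^\pm_\vartheta\Phi'_\vartheta=0$ and $w\perp\Phi_\vartheta'$, for small $w$ we have
\[
DV(u)F(u)=\norm{\Pi_\vartheta^+w}^2+\delta_0\norm{\Pi_\vartheta^-w}^2+O(\norm w^3)\ge c\norm w^2 .
\]
The Dirac masses span a dense subspace of $H$, and $\Pi^+_\vartheta\neq0$. As the rates lie in $[c,1]$, we get $\gamma\sum_{i,x}R_i(x)\mathfrak q_\vartheta(\delta^i_{\gamma x})\ge c$ if $\delta_0$ and $\gamma$ are small. Let $\Delta_{i,x}V$ be the jump of $V(\pi_\gamma)$ when $\sigma_i(x)$ flips. For small $\varepsilon$, Taylor's formula gives, within distance $\varepsilon$ of $\M$,
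\[
L_\gamma V\ge c(\norm w^2+\gamma),\qquad|\Delta_{i,x}V|\le C\gamma(\norm w+\gamma).
\]

For a large constant $K$, let $f(x)=(K\gamma+x)^{-1}$ for $x\ge0$, and $f(x)=(K\gamma-x)(K\gamma)^{-2}$ for $x\le0$. This function is positive, decreasing and $C^1$, and $f(x)=|f'(x)|(K\gamma+|x|)$. Also $\log|f'|$ is Lipschitz with constant $2/(K\gamma)$. Therefore
\[
L_\gamma f(V)\le-|f'(V)|\Big(L_\gamma V-\frac C{K\gamma}\sum_{i,x}(\Delta_{i,x}V)^2\Big)
\le-|f'(V)|\Big(c-\frac CK\Big)(\norm w^2+\gamma).
\]
Fix $K$ large. Since $|V|\le C\norm w^2$, we obtain $L_\gamma f(V)\le-c'f(V)$. So $e^{c't}f(V(\pi_\gamma(t)))$, stopped on leaving the neighbourhood, is a supermartingale. In the neighbourhood $c\le f(V)\le C\gamma^{-2}$, and the lemma follows.
\end{proof}

\end{document}
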